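# Particle production beyond the acoustic approximation: a sum rule for the dispersive scattering problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a sum rule for cosmological particle production in a Bose-Einstein condensate that holds with the full Bogoliubov dispersion relation. It equates a momentum integral over occupation numbers with an elementary time integral over the expansion history. The momentum weight contains one number, which we prove to lie between the smallest and largest chemical potential reached. The rule covers every monotone history and every history that returns to its initial scale factor, at any speed, depth and duration. It limits how much an expansion of given duration can suppress production, rules out reflectionless bouncing universes with an explicit lower bound on the particle density, and constrains the combined strength of all Bragg resonances.

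---

*Introduction*—A quantum field on an evolving spacetime is driven out of its vacuum [1]. A Bose-Einstein condensate (BEC) with tunable interactions reproduces this effect, with the inverse speed of sound acting as the scale factor. Sparn *et al.* [2] measured the spectra produced by linear and periodic histories and explained them as reflection from a one-dimensional potential [3]. Their data extend past the inverse healing length. There the potential differs for each momentum, and spectra have been computed one history at a time [2,4].

Statements about whole classes of histories are known for linear dispersion. Schmidt and Floerchinger solved the inverse problem [5]. Ageeva and Stepanov [6] used the Zakharov-Faddeev trace identities [7] to obtain sum rules for $\ln(1+N_k)$ and lower bounds on production in a bounce. Related identities hold for transmission through a slab [8]. These arguments use the fact that the entire real spectral axis is observable, which fails for Bogoliubov excitations. Visser's bounds [9] remain valid with dispersion, but they limit individual modes from above.

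In this Letter, we obtain a sum rule for the dispersive problem that involves observable modes only and bounds production from both sides. It applies to all the scenarios realized in Ref. [2]. To our knowledge it is the first such rule for the Bogoliubov dispersion.

*Scattering analogy*—We set $\hbar=1$ and work in Bogoliubov theory for a homogeneous condensate. The chemical potential is related to the scale factor by $\mu(t)=mc_s^2(t)=m/a^2(t)$. The density mode with kinetic energy $\epsilon=k^2/2m$ obeys [4]

$$\ddot u+\omega^2(t)\,u=0,\qquad \omega^2(t)=\epsilon^2+2\epsilon\,\mu(t).\tag{1}$$

This is the dispersive mode equation of Ref. [2], written for $u=a_k^2\dot v_k$.

A *history* is a piecewise $C^2$ function $\mu(t)$, with finitely many jumps allowed, that equals $\mu_{\rm i}$ for $t\le0$ (region I) and $\mu_{\rm f}$ for $t\ge T$ (region III). Its infimum and supremum are $\mu_->0$ and $\mu_+$. We call it *closed* if $\mu_{\rm i}=\mu_{\rm f}\equiv\mu_0$, and *monotone* if $\mu(t)$ is monotone.

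Let $\omega_{\rm i}$ and $\omega_{\rm f}$ be the frequencies in the static regions, and take $u=e^{-i\omega_{\rm i}t}$ in region I. The number $N_k$ of particles produced from the vacuum, and its value $N_k^{\rm q}$ for a sudden quench between the same endpoints, are given by

$$1+N_k=\frac{|\omega_{\rm f}u(T)+i\dot u(T)|^2}{4\omega_{\rm i}\omega_{\rm f}},\qquad 1+N_k^{\rm q}=\frac{(\omega_{\rm i}+\omega_{\rm f})^2}{4\omega_{\rm i}\omega_{\rm f}}.\tag{2}$$

Equation (1) is a Schrödinger equation with an energy-dependent potential, of the type studied by Jaulent and Jean and by Kaup [10]. For a closed history it has a second continuum at $\epsilon<-2\mu_0$ and can have bound states in $-2\mu_0<\epsilon<0$. Both enter the usual trace identities. Both correspond to imaginary momenta, so they have to be eliminated before anything can be said about the measured spectrum.

*Sum rule*—We define a spectral integral and a time integral,

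$$I(s)=\frac1\pi\int_0^\infty d\epsilon\,\frac{(\omega_{\rm i}+\omega_{\rm f})(\epsilon+s)}{\epsilon^2}\,\ln\frac{1+N_k}{1+N_k^{\rm q}},\tag{3}$$

$$Q=\int_0^T dt\,[\mu(t)-\mu_{\rm i}]\,[\mu(t)-\mu_{\rm f}].\tag{4}$$

**Theorem.** *For $s>0$, the integrands of $I(s)$ and $Q$ are nonnegative for every closed history and nonpositive for every monotone history. In both cases $I(s)$ converges and*

$$|I(\mu_-)|\le|Q|\le|I(\mu_+)|.\tag{5}$$

*Since $I(s)$ is affine in $s$, it follows that*

$$I(\bar\mu)=Q\qquad\text{for some }\bar\mu\in[\mu_-,\mu_+].\tag{6}$$

No Born, adiabatic or acoustic approximation is involved. For a nonconstant history and any chosen $s\in[\mu_-,\mu_+]$, comparing $\epsilon+s$ with $\epsilon+\bar\mu$ gives

$$\frac{s}{\mu_+}\le\frac{I(s)}{Q}\le\frac{s}{\mu_-}.\tag{7}$$

This window is independent of the duration. It closes as $\mu_+/\mu_-\to1$, even when a long drive makes the occupations exponentially large. At finite depth some window is unavoidable. Rectangular histories with values in a given range $[\mu_-,\mu_+]$ already have values of $\bar\mu$ that span more than a quarter of that range, and half of it in the monotone case.

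The proof is given in the Supplementary. Its main step is to replace $\epsilon^2$ and $2\epsilon$ in Eq. (1) by two independent complex variables. We show that a subtracted logarithm of the transmission amplitude has an imaginary part of fixed sign as a function of both. This fixes its sign on the lines $\operatorname{Re}\epsilon=-\mu_\pm$, and closing a contour along one line or the other gives the two sides of Eq. (5).

*Implementation*—Only occupation numbers enter Eq. (3). In region III the density spectrum is [2]

$$S_k=(1+2N_k^{\rm in})\left[\tfrac12+N_k+\sqrt{N_k(1+N_k)}\,\cos(2\omega_{\rm f}t_h+\vartheta_k)\right],$$

where $t_h$ is the hold time and $N_k^{\rm in}$ the initial thermal occupation. The ratio $\mathcal V_k$ of oscillation amplitude to mean therefore gives $2N_k+1=(1-\mathcal V_k^2)^{-1/2}$. The temperature and any multiplicative imaging response cancel.

Since the integrand of Eq. (3) has one sign, the left inequality in Eq. (5) holds on any finite momentum window. A test of the right inequality requires the window to contain most of the weight.

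*Linear expansion*—For $a(t)=a_{\rm i}(1+H_0t)$ with $\rho=a_{\rm f}/a_{\rm i}$, direct integration gives

$$Q=-\frac{2(\rho-1)^2}{3\rho^3}\,\mu_{\rm i}^2\,T.\tag{8}$$

For the ratio $\rho=\sqrt8$ of Ref. [2], this is $Q\approx-0.098\,\mu_{\rm i}^2T$. Dispersion shifts the Ramsauer-Townsend minima and partly fills them [2]. Equation (6) shows that the weighted deficit below the quench spectrum is nevertheless set by Eq. (8).

Every monotone history has $|Q|\le(\mu_{\rm i}-\mu_{\rm f})^2T/4$. This yields a speed limit,

$$T\ge\frac{4}{\pi(\mu_{\rm i}-\mu_{\rm f})^2}\int_0^\infty d\epsilon\,\frac{(\omega_{\rm i}+\omega_{\rm f})(\epsilon+\mu_-)}{\epsilon^2}\,\ln\frac{1+N_k^{\rm q}}{1+N_k}.\tag{9}$$

A prescribed suppression of production thus takes a minimum time, however the monotone ramp is shaped. The constant is optimal. By Eq. (7), two equal steps separated by $T$ approach equality as $\mu_{\rm i}/\mu_{\rm f}\to1$. Equation (9) plays the role that Fano's bandwidth limit [11] plays for impedance matching.

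*Periodic spacetime*—Bouncing universes that return to their initial scale factor are closed histories, with $N_k^{\rm q}=0$. Writing $\omega_0=\sqrt{\epsilon(\epsilon+2\mu_0)}$ and choosing $s=\mu_0$ in Eq. (7), we find

$$\frac{\mu_0}{\mu_+}\,Q\le\frac2\pi\int_0^\infty d\omega_0\,\frac{\omega_0^2}{\epsilon^2}\ln(1+N_k)\le\frac{\mu_0}{\mu_-}\,Q,\qquad Q=\int dt\,(\mu-\mu_0)^2.\tag{10}$$

The harmonic and cusp drives of Ref. [2] both have $\mu_-=\mu_0$ and $\mu_+=2\mu_0$. For either drive and any number of periods, the middle expression lies between $Q/2$ and $Q$.

Equation (10) extends to histories of infinite duration for which $\mu-\mu_0$ is integrable and of bounded variation. No nonconstant history of this kind is reflectionless at all momenta. For finite duration, the particle density $n_{\rm p}=\int d^2k\,N_k/(2\pi)^2$ obeys

$$n_{\rm p}\ge\frac{mTQ}{2\pi}\,\frac{\epsilon_*^2}{\epsilon_*+\mu_0},\qquad \epsilon_*=\sqrt{\mu_0^2+\Big(\frac{\pi\mu_0}{4\mu_+T}\Big)^2}-\mu_0.\tag{11}$$

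This is a dispersive counterpart of the bounds in Ref. [6]. It must involve more than the depth of the bounce, because the upper bound in Eq. (10) vanishes for ever shorter pulses of fixed height.

Now let $\mu(t)$ be continuous, piecewise $C^2$ and periodic, and let $\mu_0$ be its time average. In the band gaps the occupation grows as $e^{2\gamma_kt}$, and elsewhere $\gamma_k=0$. In the limit of many periods the theorem becomes

$$\frac4\pi\int_0^\infty d\epsilon\,\frac{\omega_0(\epsilon+\bar\mu)}{\epsilon^2}\,\gamma_k=\big\langle(\mu-\mu_0)^2\big\rangle,\qquad\bar\mu\in[\mu_-,\mu_+].\tag{12}$$

Up to the choice of $\bar\mu$, the weighted area under all Bragg resonances equals the variance of the chemical potential. The period and the waveform decide how this area is shared among the resonances.

As a check, a weak drive $\mu=\mu_0+\mu_{\rm d}\cos\nu t$ has the familiar rate $\gamma_k=[(\epsilon\mu_{\rm d}/2\omega_0)^2-(\omega_0-\nu/2)^2]^{1/2}$. Integrating this semicircle in Eq. (12) gives $\mu_{\rm d}^2/2$, as required. Identities of this type for the ordinary Hill and Dirac operators are known [12].

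*Conclusion*—Particle production in a BEC obeys a sum rule on both sides of the healing scale. The same formula governs expansions and bounces, and it turns the scattering picture into limits on the spectra that can be engineered. Apart from Eq. (11), the results do not depend on the number of spatial dimensions.

The results are statements of Bogoliubov theory. They neglect damping and backreaction, and we have not compared them with data. Nonmonotone histories with unequal endpoints are not covered, and the smallest possible interval for $\bar\mu$ remains open.

## Supplementary

We put $\sigma=+1$ for closed histories and $\sigma=-1$ for monotone ones. Deriving sum rules from analytic functions with positive imaginary part is a standard method [13], as is exploiting the sign of bound-state terms [14]. What is specific to the present problem is the two-variable Lemma below and its use to eliminate the negative $\epsilon$ axis.

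We use the following result of Visser [9]. For $\ddot u+z(t)u=0$ with real $z$, let $h(t)>0$ be any function equal to $\sqrt z$ in the static regions. Then

$$1+N\le\cosh^2\Theta,\qquad\Theta=\int dt\,\frac{\sqrt{\dot h^2+(z-h^2)^2}}{2h}.\tag{S1}$$

For $z>0$ the choice $h=\sqrt z$ gives $\Theta=\frac12\int|d\ln h|$, which extends to jumps by approximation.

### Generating function

Let $z(t)=E+g\mu(t)$ with complex $E$ and $g$. Choose roots $\omega_{\rm i,f}$ of the static values $z_{\rm i,f}$, and set $\Omega=\omega_{\rm i}+\omega_{\rm f}$. Let $u$ solve $\ddot u+zu=0$ with $u(0)=1$ and $\dot u(0)=-i\omega_{\rm i}$. Define

$$W=\omega_{\rm f}u+i\dot u,\qquad D=\omega_{\rm i}u-i\dot u.$$

Then $W(0)=\Omega$, $D(0)=0$, $W+D=\Omega u$, and

$$\dot W=-i\omega_{\rm f}W-i(z-z_{\rm f})u,\qquad \dot D=i\omega_{\rm i}D+i(z-z_{\rm i})u.\tag{S2}$$

Whenever $W$ has no zero on $[0,T]$, put $L=\int_0^T dt\,\dot W/W$. This is a logarithm of $W(T)/\Omega$. By the first equation in (S2),

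$$P\equiv i\Omega L-\int_0^T dt\,(z+\omega_{\rm i}\omega_{\rm f})=\int_0^T dt\,(z-z_{\rm f})\,\frac DW.\tag{S3}$$

Solving the second equation for $D$ gives

$$F\equiv\frac P{g^2}=i\int_0^T\!dt\int_0^t\!dt'\,[\mu(t)-\mu_{\rm f}]\,[\mu(t')-\mu_{\rm i}]\,e^{i\omega_{\rm i}(t-t')}\,\frac{u(t')}{W(t)}.\tag{S4}$$

This form defines $F$ at $g=0$ as well. It also shows that

$$(E,g,\omega_{\rm i},\omega_{\rm f})\to(E^*,g^*,-\omega_{\rm i}^*,-\omega_{\rm f}^*)\quad\text{sends}\quad F\to F^*.\tag{S5}$$

For asymptotic estimates we use $X=i\dot u/u$ and $r=(\omega-X)/(\omega+X)$, where $\omega(t)=\sqrt{z(t)}$ with $\operatorname{Im}\omega\ge0$. They satisfy

$$\frac DW=\frac{\omega_{\rm i}-X}{\omega_{\rm f}+X},\qquad \dot r=2i\omega r+\frac{\dot\omega}{2\omega}(1-r^2),\qquad r(0)=0.\tag{S6}$$

### Sign of the generating function

Let $\mathcal T$ be the convex domain of pairs $(E,g)$ with $\operatorname{Im}(E+g\mu_-)>0$ and $\operatorname{Im}(E+g\mu_+)>0$. There $\operatorname{Im}z(t)>0$ at all times, and we take all roots in the first quadrant.

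**Lemma.** *$F$ is analytic on $\mathcal T$, and $\sigma\operatorname{Im}F\ge0$ there.*

*Proof.* The flux $j=\operatorname{Re}(i\dot uu^*)$ obeys

$$j(0)=\operatorname{Re}\omega_{\rm i},\qquad dj/dt=|u|^2\operatorname{Im}z.\tag{S7}$$

Hence $j>0$ on $\mathcal T$. It follows that $u\ne0$, $\operatorname{Re}X>0$ and $W=u(\omega_{\rm f}+X)\ne0$, so $F$ is analytic.

By (S4), $F$ is continuous under bounded, almost everywhere convergence of histories with values in $[\mu_-,\mu_+]$. We may therefore assume that $\mu$ is smooth on the whole time axis.

**Reduction to real parameters.** Fix a point $(E_0,g_0)\in\mathcal T$ and consider the complex line

$$E=\operatorname{Re}E_0+\zeta\operatorname{Im}E_0,\qquad g=\operatorname{Re}g_0+\zeta\operatorname{Im}g_0.$$

It lies in $\mathcal T$ for $\operatorname{Im}\zeta>0$, passes through the given point at $\zeta=i$, and is real for real $\zeta$. By continuity it suffices to treat generic points, for which $\operatorname{Im}g_0\ne0$ and the line avoids $(0,0)$.

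Let $|\zeta|\to\infty$ in the closed upper half plane. Then $\omega=\sqrt{\zeta z_1(t)}\,[1+O(1/\zeta)]$, where $z_1=\operatorname{Im}(E_0+g_0\mu)>0$. The ratio $\dot\omega/\omega$ and its time derivative stay bounded. By (S6), the variable $\tilde r=r-i\dot\omega/4\omega^2$ vanishes at $t=0$ and obeys

$$d\tilde r/dt=2i\omega\tilde r+O(|\zeta|^{-1/2})+O(|\tilde r|^2).$$

Since $\operatorname{Im}\omega\ge0$, Gronwall's inequality gives $r=O(|\zeta|^{-1/2})$ uniformly. Thus $D/W=O(1)$, $P=O(\zeta)$, and $F\to0$.

Near a real point $\zeta_0$, both $W(T)$ and $\Omega$ are analytic in $\zeta-\zeta_0$ or in its square root, and neither vanishes identically. They have no zeros at large $|\zeta|$. Therefore $L$ extends continuously to the real axis, apart from finitely many logarithmic singularities $\zeta_n$. At the zero of $g$ we have $W(t)=2\omega e^{-i\omega t}\ne0$, so $F$ is continuous there by (S4).

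It is now enough to prove $\sigma\operatorname{Im}P\ge0$ at real points with $z_{\rm i}z_{\rm f}W(T)\ne0$. Indeed, the minimum principle then applies to

$$\sigma\operatorname{Im}F+\lambda\sum_n\operatorname{Re}\,[-i(\zeta-\zeta_n)]^{-1/2}$$

for each $\lambda>0$, and we let $\lambda\to0$. There are three cases.

**Both ends propagating, $z_{\rm i},z_{\rm f}>0$.** Here $\operatorname{Im}P=\Omega\ln|W(T)/\Omega|$, and flux conservation gives $|W(T)|^2=4\omega_{\rm i}\omega_{\rm f}(1+N)$ with $N\ge0$.

For a closed history this implies $|W(T)|\ge\Omega$.

For a monotone history $z$ is positive and monotone, so (S1) applies with $\Theta=\frac12|\ln(\omega_{\rm f}/\omega_{\rm i})|$. Then $\cosh^2\Theta=\Omega^2/4\omega_{\rm i}\omega_{\rm f}$, and $|W(T)|\le\Omega$.

**Both ends evanescent, $z_{\rm i},z_{\rm f}<0$.** Here $\Omega=i|\Omega|$ and $\operatorname{Im}P=-|\Omega|\operatorname{Im}L$. Inside $\mathcal T$ we have $\operatorname{Re}X>0$, so

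$$\operatorname{Im}L=-\int_0^T dt\,\operatorname{Re}X+\arg[\omega_{\rm f}+X(T)]-\arg\Omega\le\frac\pi2-\arg\Omega.$$

The right side tends to zero at the boundary point. Hence $\operatorname{Im}P\ge0$, as required for a closed history.

For a monotone history $z<0$ at all times. Then $u$ and $\dot u$ stay positive, $W$ has no zero, and $D/W$ is real. Thus $\operatorname{Im}P=0$.

**One end evanescent.** This occurs only for monotone histories. In terms of the transfer matrix $M$ of $(u,\dot u)$,

$$W(T)=\omega_{\rm f}M_{11}+\omega_{\rm i}M_{22}-i\omega_{\rm i}\omega_{\rm f}M_{12}+iM_{21}.$$

Reversing the history exchanges $M_{11}\leftrightarrow M_{22}$ and $\omega_{\rm i}\leftrightarrow\omega_{\rm f}$, so $W(T)$ is unchanged. The two logarithms $L$ agree at $g=0$ and hence throughout $\mathcal T$. Therefore $P$ is unchanged, and we may assume that $z$ increases from $z_{\rm i}=-\kappa^2$ to $z_{\rm f}=p^2$, with $\kappa,p>0$.

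Now $u$ is real, $\dot u(0)=\kappa$, and $W=pu+i\dot u$ has no zero. Equation (S3) gives

$$\operatorname{Im}P=p\int_0^T dt\,(p^2-z)\,\frac{u\,(\dot u-\kappa u)}{p^2u^2+\dot u^2}.\tag{S8}$$

Let $t_0$ be the first zero of $\dot u$, or $t_0=T$ if there is none. On $[0,t_0]$ we have $u>0$ and

$$\frac{d}{dt}\big[e^{\kappa t}(\dot u-\kappa u)\big]=-e^{\kappa t}(z+\kappa^2)\,u\le0.$$

So $\dot u\le\kappa u$, and this interval contributes a nonpositive amount to (S8).

Suppose $t_0<T$. On $[t_0,T]$ we drop the nonpositive term containing $\kappa$ and use $\frac{d}{dt}(p^2u^2+\dot u^2)=2(p^2-z)u\dot u$. The contribution of this interval is then at most

$$\frac p2\,\ln\frac{u^2(T)+\dot u^2(T)/p^2}{u^2(t_0)}.\tag{S9}$$

Since $\int_0^{t_0}dt\,zu=\kappa>0$ and $z$ is nondecreasing, $z$ is positive on $[t_0,T]$. There Sonin's function $u^2+\dot u^2/z$ has derivative $-\dot z\dot u^2/z^2\le0$. Its final and initial values are the numerator and denominator in (S9), so (S9) is nonpositive. Hence $\operatorname{Im}P\le0$. ∎

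### Proof of the sum rule

Set $E=\epsilon^2$, $g=2\epsilon$ and $\omega=\sqrt\epsilon\,\sqrt{\epsilon+2\mu}$, with principal roots and $\operatorname{Im}\epsilon>0$. Then $\operatorname{Re}(\omega/\epsilon)>0$ and $\operatorname{Im}\omega\ge\operatorname{Im}\epsilon$. Denote the resulting function (S4) by $f(\epsilon)$.

**Analyticity.** The quantity $\operatorname{Re}(i\dot uu^*/\epsilon)$ is positive at $t=0$ and has time derivative $(|u|^2+|\dot u/\epsilon|^2)\operatorname{Im}\epsilon>0$. Hence $\operatorname{Re}(Wu^*/\epsilon)>0$, and $f$ is analytic in the whole upper half plane.

By the local argument used in the Lemma, $f$ extends to the real axis away from the origin, with at most isolated logarithmic singularities. Near the origin $W(t)=\Omega+O(\epsilon)$, so (S4) gives $f=O(|\epsilon|^{-1/2})$. All these singularities are integrable, and small indentations around them contribute nothing in the limit.

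**Positive axis.** For $\epsilon>0$, Eqs. (2) and (S3) give

$$\operatorname{Im}f=\frac{\omega_{\rm i}+\omega_{\rm f}}{8\epsilon^2}\,\ln\frac{1+N_k}{1+N_k^{\rm q}}.\tag{S10}$$

**Vertical lines.** We have $\operatorname{Im}z=2\,[\operatorname{Re}\epsilon+\mu(t)]\operatorname{Im}\epsilon$. The Lemma, the symmetry (S5) and continuity therefore imply

$$\sigma\operatorname{Im}f\ge0\quad\text{for }\operatorname{Re}\epsilon\ge-\mu_-,\qquad\sigma\operatorname{Im}f\le0\quad\text{for }\operatorname{Re}\epsilon\le-\mu_+.\tag{S11}$$

Together with (S10), this gives the stated sign of the integrand in Eq. (3). The sign in Eq. (4) is evident.

**Negative axis.** For $-2\mu_-<\epsilon<0$ we have $z<0$ at all times. Then $u$ and $\dot u$ are positive, so $L$ and $f$ are real. We claim that, apart from isolated points,

$$\sigma\operatorname{Im}f\le0\qquad\text{for all }\epsilon<0.\tag{S12}$$

Assume $z_{\rm i}z_{\rm f}\ne0$. Each root $\omega_{\rm i,f}$ is either negative or positive imaginary. In the following situations $W(t)$ has no zero:

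- If $z_{\rm i}>0$, then $\operatorname{Re}(Wu^*)\le\omega_{\rm i}<0$ by (S7).
- If $z_{\rm i}<0<z_{\rm f}$, then $u$ and $\omega_{\rm f}$ are real.
- If $z<0$ at all times, then $u$ and $\dot u$ are positive.

In each of them, (S4) and (S5) show that $f$ is the complex conjugate of a boundary value of $F$ from $\mathcal T$. The Lemma then gives (S12).

What remains is a closed history with $-2\mu_0<\epsilon<0$. On this interval $W(T)/\Omega$ is real and analytic, and $\operatorname{Im}L=0$ near the origin. Moving to the left and passing above a zero increases $\operatorname{Im}L$ by $\pi$ times its multiplicity. Thus $\operatorname{Im}P=-|\Omega|\operatorname{Im}L\le0$, which completes (S12).

**Large arc.** For large $|\epsilon|$ we have $|d\omega/\omega|\le C|d\mu|/|\epsilon|$. At a jump $\Delta\mu$, continuity of $X$ changes $r$ by $O(|\Delta\mu/\epsilon|)$. Integrating (S6) gives

$$|r(t)|\le\frac{C'}{|\epsilon|}\int_{[0,t]}e^{-2(t-t')\operatorname{Im}\epsilon}\,|d\mu(t')|.\tag{S13}$$

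So $\epsilon r$ is uniformly bounded, and it tends to zero as $\operatorname{Im}\epsilon\to\infty$ at every time $t$ where $\mu$ is continuous. With $X=\epsilon+\mu-2\epsilon r+O(1/\epsilon)$, Eq. (S3) becomes

$$P=\int_0^T dt\,(\mu-\mu_{\rm f})(\mu_{\rm i}-\mu+2\epsilon r)+O(1/\epsilon).$$

Hence $\epsilon^2f=P/4$ is bounded at infinity in the closed upper half plane, and it tends to $-Q/4$ as $\operatorname{Im}\epsilon\to\infty$.

**Contour integral.** Integrate $(\epsilon+s)f(\epsilon)$ around the quarter disk $|\epsilon+s|\le R$, $0\le\arg(\epsilon+s)\le\pi/2$. By dominated convergence the arc contributes $-i\pi Q/8+o(1)$ as $R\to\infty$. The imaginary part of Cauchy's theorem reads

$$\int_0^{R-s}\!d\epsilon\,(\epsilon+s)\operatorname{Im}f+\int_{-s}^0\!d\epsilon\,(\epsilon+s)\operatorname{Im}f+\int_0^R\!dy\,y\operatorname{Im}f(-s+iy)=\frac\pi8\,Q+o(1).\tag{S14}$$

By (S10), the first term is $\pi/8$ times the truncated integral (3). Multiply (S14) by $\sigma$.

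For $s=\mu_-$, the second term vanishes and the third is nonnegative by (S11). Therefore $I(\mu_-)$ converges and $\sigma I(\mu_-)\le\sigma Q$. By comparison, $I(s)$ converges for all $s>0$.

For $s=\mu_+$, the second and third terms are nonpositive by (S12) and (S11). Therefore $\sigma I(\mu_+)\ge\sigma Q$. This proves Eq. (5). ∎

### Rectangular histories

Let $\mu=\mu_1$ for $0<t<T$, with $\mu_1\ne\mu_{\rm i},\mu_{\rm f}$ and frequency $\omega_1$. Equation (2) gives

$$\frac{1+N_k}{1+N_k^{\rm q}}=1+b\sin^2\omega_1T,\qquad b=\frac{(\omega_1^2-\omega_{\rm i}^2)(\omega_1^2-\omega_{\rm f}^2)}{\omega_1^2\,(\omega_{\rm i}+\omega_{\rm f})^2}.$$

In the variable $x=\omega_1T$, the integrand of $I(s)/T$ is bounded by a constant times $\sin^2x/x^2$. We can thus take $T\to\infty$ under the integral. Using

$$\int_0^\infty\frac{dx}{x^2}\,\ln(1+b\sin^2x)=\pi\big(\sqrt{1+b}-1\big),$$

we obtain $I(s)/T\to4s(\sqrt{\mu_1}-\sqrt{\mu_{\rm i}})(\sqrt{\mu_1}-\sqrt{\mu_{\rm f}})$. Hence

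$$\bar\mu\to\tfrac14(\sqrt{\mu_1}+\sqrt{\mu_{\rm i}})(\sqrt{\mu_1}+\sqrt{\mu_{\rm f}}).$$

As $\mu_1$ runs over a range $[\mu_-,\mu_+]$, these values span a length

$$\tfrac14(\mu_+-\mu_-)+\tfrac14(\sqrt{\mu_{\rm i}}+\sqrt{\mu_{\rm f}})(\sqrt{\mu_+}-\sqrt{\mu_-}).$$

This exceeds a quarter of the range. It equals half of it when $\mu_{\rm i}$ and $\mu_{\rm f}$ are its endpoints.

### Particle density and infinite duration

Consider a closed history and write $\delta=\mu-\mu_0$. Equation (S1) with $h=\omega_0$, together with $\ln\cosh^2\Theta\le\Theta^2$, gives

$$\frac{\omega_0^2}{\epsilon^2}\ln(1+N_k)\le\Big(\int dt\,|\delta|\Big)^2.\tag{S15}$$

By the Cauchy-Schwarz inequality the right side is at most $TQ$.

Put $\omega_*=\pi\mu_0/(4\mu_+T)$, which is the frequency at $\epsilon=\epsilon_*$. The lower bound in Eq. (10) equals $4\omega_*TQ/\pi$. By (S15), the modes with $\omega_0<\omega_*$ supply at most half of this amount. Therefore

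$$\omega_*TQ\le\int_{\epsilon_*}^\infty d\epsilon\,\frac{\omega_0(\epsilon+\mu_0)}{\epsilon^2}\ln(1+N_k)\le\frac{\omega_*(\epsilon_*+\mu_0)}{\epsilon_*^2}\int_0^\infty d\epsilon\,N_k,$$

where we used that the weight decreases with $\epsilon$. Since $n_{\rm p}=(m/2\pi)\int d\epsilon\,N_k$, this is Eq. (11).

Now let $\delta$ have infinite duration and be locally piecewise $C^2$, integrable and of bounded variation, with $\mu_->0$. Apply the theorem to its truncations to $[-T,T]$. As $T\to\infty$, the integral $Q$ converges, and so does $N_k$ for each $k$.

For $\epsilon\le\mu_0$, Eq. (S15) bounds the integrand of Eq. (3) by $C\epsilon^{-1/2}$. For $\epsilon\ge\mu_0$, Eq. (S1) with $h=\omega(t)$ bounds it by $C\epsilon^{-2}$. Both constants are independent of the truncation, so Eqs. (5) and (10) pass to the limit by dominated convergence.

### Periodic drive

Let $\tau$ be the period, and choose the origin of time so that $\mu(0)=\mu_0=\langle\mu\rangle$. Consider the closed history made of $l$ periods, with occupations $N^{(l)}$ and $Q=l\tau\langle\delta^2\rangle$. Let $M$ be the transfer matrix of one period.

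In the coordinates $(\omega_0u,\dot u)$ one has $\|M^l\|=\sqrt{1+N^{(l)}}+\sqrt{N^{(l)}}$. The spectral radius of $M$ is $e^{\gamma_k\tau}$. Hence

$$\lim_{l\to\infty}\frac{\ln(1+N^{(l)})}{l\tau}=2\gamma_k,\qquad\frac{\ln(1+N^{(l)})}{l}\le2\ln\|M\|\le2\sqrt{N^{(1)}}.\tag{S16}$$

To take this limit inside Eq. (3), we need an integrable bound that is uniform in $l$.

At large $\epsilon$, Eq. (S13) gives $r=O(1/\epsilon)$. Because $\mu$ is continuous and piecewise $C^2$, one integration by parts in the integral form of (S6) improves this to $r=O(\epsilon^{-2})$. Then $N^{(1)}=|r(\tau)|^2/(1-|r(\tau)|^2)=O(\epsilon^{-4})$, and the bound in (S16) is integrable against the weight away from $\epsilon=0$.

At small $\epsilon$, expanding the transfer matrix of $(u,\dot u)$ gives

$$M_{11}-M_{22}=O(\epsilon),\qquad M_{12}=\tau+O(\epsilon),\qquad M_{21}=-2\epsilon\mu_0\tau+O(\epsilon^2),$$

and $2\cos\varphi\equiv\operatorname{tr}M=2-2\epsilon\mu_0\tau^2+O(\epsilon^2)$. Consequently

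$$4N^{(1)}=(M_{11}-M_{22})^2+(\omega_0M_{12}+M_{21}/\omega_0)^2=O(\epsilon^2).$$

The Cayley-Hamilton theorem gives $N^{(l)}=N^{(1)}\sin^2l\varphi/\sin^2\varphi$, which is $O(\epsilon)$ uniformly in $l$. This is integrable against the weight, which grows as $\epsilon^{-3/2}$.

Dividing Eq. (5) by $l\tau$ and applying dominated convergence yields Eq. (12).
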